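\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,slashed}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mb}{\overline{m}_t}
\newcommand{\MSb}{\overline{\rm MS}}

\title{\bf\boldmath $H\to\gamma\gamma$ in the large-$\beta_0$ limit of QCD\\ with exact top-quark mass dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the Borel transform of the non-singlet top-quark amplitude for $H\to\gamma\gamma$ in the large-$\beta_0$ limit of QCD for arbitrary $\tau=m_H^2/(4m_t^2)$. Only the first two terms of its expansion in $\tau$ were known. The result is a parametric integral with an elementary integrand. It fixes the leading-$n_f$ term at every order in $\alpha_s$ with full mass dependence, for a scalar and for a pseudoscalar Higgs boson. Each coefficient of the heavy-top expansion follows as a finite sum, and we give the $\tau^2$ and $\tau^3$ terms in closed form. We also determine the pole structure in the Borel plane for all $\tau$, and obtain the residues of the leading ultraviolet and infrared renormalons as elementary functions of $\tau$.
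\end{abstract}

\section{Introduction}

The two-photon channel is one of the cleanest probes of the Higgs boson. Its amplitude starts at one loop~\cite{LO}, and the main QCD corrections are those to the top-quark loop, which depend on $\tau=m_H^2/(4m_t^2)$.

Less is known about this dependence at each successive order. At two loops it is known analytically, for both parities of the Higgs boson~\cite{NLO,HK}. At three loops there is an expansion through $\tau^{20}$~\cite{St,MM} and a numerical result for all $\tau$~\cite{Ni}. At four loops the expansion reaches $\tau^3$~\cite{DH}. At five loops there is a partial result at $\tau=0$~\cite{Sturm}. The mass corrections are a sizeable part of the higher-order terms: in the on-shell scheme, Ref.~\cite{DH} finds that they are at least a quarter of the leading term at three and four loops.

Information on all orders comes from the large-$\beta_0$ limit~\cite{Beneke,NNA}. One computes the terms $\alpha_s^{k+1}n_f^k$, where $n_f$ counts the massless quarks, and then promotes $n_f$ to the full one-loop $\beta$ function. Boito, das Neves and Piclum~\cite{BNP} obtained the Borel transform of the $H\to\gamma\gamma$ amplitude in this limit through $\mathcal O(\tau)$. They expanded the diagrams into tadpoles, and heavy-quark current correlators have likewise been treated one moment at a time~\cite{BMR}. Large-$n_f$ information has recently served as input for estimates of higher orders in $H\to gg$~\cite{BLN}. To our knowledge the result of Ref.~\cite{BNP} has not been extended.

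In this work we remove the expansion in $\tau$. We use Feynman rules based on the squared Dirac operator~\cite{Morgan} and photons of equal helicity. The Dirac algebra then becomes short, and the sum of all diagrams reduces to six parametric integrals of a common form. This gives the leading-$n_f$ terms with exact mass dependence at every order. For the scalar this is new from four loops on. The pseudoscalar amplitude is a subset of the same terms.

As in Ref.~\cite{BNP}, we treat the non-singlet diagrams only, in which the three external particles couple to one quark loop. The leading-$n_f$ terms are exact QCD results, whereas their extension to large $\beta_0$ is a model.

Section~\ref{sec:th} fixes the notation and the renormalization. The results are in Sec.~\ref{sec:res} and the conclusions in Sec.~\ref{sec:con}. The integral representation is derived in App.~\ref{app:A}, its expansion in App.~\ref{app:B} and the renormalon residues in App.~\ref{app:C}.

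\section{Theoretical framework}
\label{sec:th}

We write the top-quark amplitude as
\begin{equation}
A_t=\hat A_t\sum_{k\ge0}A_t^{(k)}\Big(\frac{\alpha_s}{\pi}\Big)^k ,
\end{equation}
normalized so that $A_t^{(0)}=1$ at $\tau=0$. In the Standard Model $\hat A_t=2N_cQ_t^2\alpha/(3\pi v)$. A parameter $\eta$ distinguishes the scalar ($\eta=1$) from the pseudoscalar ($\eta=0$). At one loop
\begin{equation}
A_t^{(0)}=\frac{L(\tau)}{L(0)},\qquad
L(\tau)=\int_\triangle \dd a_1\dd a_2\,\frac{1-4\eta\, a_1a_2}{1-4\tau a_1a_2},
\label{eq:L}
\end{equation}
where $\triangle$ is the simplex $a_1,a_2\ge0$, $a_0\equiv1-a_1-a_2\ge0$. Thus $L(0)=1/3$ for the scalar and $1/2$ for the pseudoscalar.

The Borel transform of a series $\sum_k r_k\alpha_s^{k+1}$ is $\sum_k r_kt^k/k!$. For the leading-$n_f$ terms we use the variable $u=-\beta_{0f}t$, with $\beta_{0f}=T_Fn_f/(3\pi)$. The large-$\beta_0$ series results from $\beta_{0f}\to\beta_0=\beta_{0f}-11C_A/(12\pi)$. The coupling is defined in the $\MSb$ scheme.

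We use two standard results~\cite{Beneke,BB}. First, if a one-gluon correction is finite, the Borel transform of its leading-$n_f$ series is obtained in four dimensions by the replacement
\begin{equation}
\frac1{k^2}\to\frac{(\mu^2e^{5/3})^u}{(k^2)^{1+u}}
\label{eq:prop}
\end{equation}
in the Euclidean gluon propagator. Second, the pole mass and the $\MSb$ mass $\mb=\mb(\mu)$ are related by
\begin{equation}
B\Big[\frac{m_{\rm pole}}{\mb}-1\Big]=\frac{C_F}{4\pi}\bigg[\Big(\frac{\mu^2e^{5/3}}{\mb^2}\Big)^u\delta_m(u)+\frac{\tilde G_0(u)}{u}\bigg],\qquad
\delta_m(u)=\frac{6(1-u)\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)} .
\label{eq:mass}
\end{equation}
The first term is the on-shell self-energy computed with Eq.~\eqref{eq:prop}. The entire function $\tilde G_0=\sum_n g_nu^n/n!$ is defined by
\[
\sum_n g_nu^n=-\frac{(3+2u)\Gamma(4+2u)}{3\,\Gamma(1-u)\Gamma(2+u)^2\Gamma(3+u)} .
\]

Let $F(u,\tau)$ be the sum of the unrenormalized two-loop diagrams with the propagator~\eqref{eq:prop}. It is normalized like $L$, and the factor $(\mu^2e^{5/3}/m_t^2)^u\,\alpha_sC_F/(4\pi)$ is removed. The one-loop amplitude depends on the mass only through $\tau$. The on-shell counterterm therefore turns $F$ into the finite quantity $F+2\tau L'\delta_m$. Converting to the $\MSb$ mass with Eq.~\eqref{eq:mass} gives
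\begin{equation}
B[A_t](u)=\hat A_t\,\frac{C_F}{4\pi L(0)}\bigg[\Big(\frac{\mu^2e^{5/3}}{\mb^2}\Big)^uF(u,\tau)-2\tau L'(\tau)\frac{\tilde G_0(u)}{u}\bigg],
\label{eq:B}
\end{equation}
with $\tau=m_H^2/(4\mb^2)$. If the square bracket equals $L(0)\sum_kb_ku^k$, the leading-$n_f$ coefficients are
\begin{equation}
A^{(k+1)}_{t,n_f^k}=\frac{C_F}{4}\,k!\,\Big(-\frac{T_Fn_f}{3}\Big)^kb_k .
\label{eq:coef}
\end{equation}
It remains to find $F$.

\section{Results}
\label{sec:res}

For $y,z\in[0,1]$ we set $\bar y=1-y$, $\bar z=1-z$ and
\begin{equation}
\omega=y\bar y,\qquad \rho=\bar y\bar z,\qquad\sigma=y\bar z,\qquad\kappa=\frac{uz}{\omega\bar z}.
\end{equation}
For two points $a=(a_1,a_2)$ and $b=(b_1,b_2)$ of $\triangle$ we define
\begin{equation}
W=y\,a_1a_2+\bar y\,b_1b_2-\omega\bar z\,(a_1-b_1)(a_2-b_2),\qquad
l_i=(1-\rho)a_i+\rho b_i,\qquad N=1-4\eta\, l_1l_2 .
\label{eq:W}
\end{equation}
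Our main result, derived in App.~\ref{app:A}, is
\begin{equation}
\boxed{\;F(u,\tau)=\int_0^1\!\dd y\int_0^1\!\dd z\,\Big(\frac{\omega\bar z}{z}\Big)^{u}\sum_S\nu_S\int_S
\bigg[\frac{P_S}{(1-4\tau W)^{1+u}}+\frac{(1+u)\,Q_S}{(1-4\tau W)^{2+u}}\bigg].\;}
\label{eq:main}
\end{equation}
The six sectors $S$, their multiplicities $\nu_S$ and their numerators are listed in Table~\ref{tab}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccll}
\toprule
$S$&$\nu_S$&$a$&$b$&$P_S$&$Q_S$\\
\midrule
$0$&1&$\triangle$&$(0,0)$&$\frac{y}{\bar y}\,[2\kappa ya_0N+4-4za_1]$&$-4\frac{y^2}{\bar y}a_0N$\\
$1$&2&$\triangle$&$(1,0)$&$\frac{y}{\bar y}\,[2\kappa ya_1N+4-2z(1-a_1)-8\eta l_1l_2]$&$-4\frac{y^2}{\bar y}a_1N$\\
$H$&1&$\triangle$&$(x,1-x)$&$2\kappa yN-4z$&$-4y\,[(1-2\tau)N+\tau za_0]$\\
$V$&2&$\triangle$&$(x,0)$&$-2\kappa y(1+4\eta\sigma a_2l_1)-2\frac{yz}{\bar y}$&$-4y\,[1-4\eta\sigma a_2l_1-\tau za_2(1-2x)]$\\
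$X$&2&$(0,x')$&$(x,1-x)$&$2-2zx-8\eta\rho x$&$0$\\
$Y$&1&$(0,x')$&$(x,0)$&$2-8\eta\rho\sigma xx'$&$0$\\
\bottomrule
\end{tabular}
\caption{The sectors of Eq.~\eqref{eq:main}. The symbol $\int_S$ stands for the integral with unit weight over whichever of $a\in\triangle$, $x\in[0,1]$ and $x'\in[0,1]$ are present.}
\label{tab}
\end{table}

With $\xi=ya+\bar yb$ one has $W=\bar z\,\xi_1\xi_2+z(ya_1a_2+\bar yb_1b_2)$, so $0\le W\le1/4$. Equation~\eqref{eq:main} is therefore analytic in $\tau$ outside the cut $[1,\infty)$. Above threshold the amplitude is its boundary value at $\tau+i0$.

The $\kappa$ terms of sectors $0$ and $1$ converge for $1<\mathrm{Re}\,u<2$, and all other terms converge for $0<\mathrm{Re}\,u<1$. Each term is understood as its continuation in $u$. The continuation is explicit, because the only endpoint singularities are powers of $y,\bar y,z,\bar z$ multiplying an analytic function. One subtracts at most two Taylor terms at $\bar y=0$ and one at $\bar z=0$, and integrates their powers exactly. The remaining integrals converge absolutely for $|\mathrm{Re}\,u|<1$ and can be expanded in $u$ under the integral sign. Equations~\eqref{eq:B} and~\eqref{eq:coef} then give every leading-$n_f$ coefficient in terms of convergent integrals, exactly in $\tau$.

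The heavy-top expansion $F=\sum_nF_n(u)\tau^n$ converges for $|\tau|<1$. Writing $Q_S=Q_S^{(0)}+\tau Q_S^{(1)}$, the binomial series gives, for every $n$,
\begin{align}
F_n(u)&=K(u)\,\frac{4^n(1+u)_n}{n!}\,R_n(u),\qquad K(u)=\frac{\Gamma(1-u)\Gamma(1+u)^3}{\Gamma(2+2u)},\label{eq:Fn}\\
R_n(u)&=\E\bigg[\sum_S\nu_S\int_S\Big\{\big(P_S+(n+1+u)Q_S^{(0)}\big)W^n+\frac n4\,Q_S^{(1)}W^{n-1}\Big\}\bigg].\label{eq:Rn}
\end{align}
Here $(\cdot)_n$ is the Pochhammer symbol, and $\E$ is the $y,z$ integral with weight $(\omega\bar z/z)^u/K(u)$. The weight is symmetric under $y\leftrightarrow\bar y$. After symmetrization the argument of $\E$ is a finite sum of monomials $\omega^jz^r$ and $\kappa\omega^jz^r$, for which Euler's Beta integral gives
\begin{equation}
\E[\omega^jz^r]=\frac{(1+u)_j}{4^j\,(\frac32+u)_j}\,\frac{(1-u)_r}{(r+1)!},\qquad
\E[\kappa\,\omega^jz^r]=(1+r-u)\,\E[\omega^{j-1}z^r].
\label{eq:E}
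\end{equation}
Hence $R_n$ is a rational function of $u$. The sector integrals are given for all $n$ in App.~\ref{app:B}.

We write $F_n=(u^2-1)K(u)\,f_n(u)$. For the scalar we find $f_0=1$ and
\begin{align}
f_1&=\frac{126+155u+180u^2+100u^3+9u^4}{90\,u(3+2u)},\nonumber\\
f_2&=\frac{(2+u)\,p_2(u)}{11340\,u(3+2u)(5+2u)},\qquad
f_3=\frac{(2+u)(3+u)\,p_3(u)}{226800\,u(3+2u)(5+2u)(7+2u)},\label{eq:fH}
\end{align}
where
\begin{align*}
p_2&=32400+46176u+41744u^2+29439u^3+10335u^4+1523u^5+111u^6,\\
p_3&=1179360+1887056u+1702558u^2+1215033u^3+580016u^4\\
&\quad+165733u^5+29205u^6+3138u^7+141u^8 .
\end{align*}
For the pseudoscalar we find $f_0=0$ and
\begin{align}
f_1&=\frac{6-u}{6u},\qquad f_2=\frac{(2+u)(144+78u-13u^2-u^3)}{90\,u(3+2u)},\nonumber\\
f_3&=\frac{(2+u)(3+u)(116640+106768u+19298u^2-2601u^3-272u^4-37u^5)}{45360\,u(3+2u)(5+2u)} .\label{eq:fA}
\end{align}

These expressions pass several checks. The scalar $f_0$ and $f_1$ reproduce the Borel transform of Ref.~\cite{BNP} for all $u$; the two terms containing $\Gamma(1-2u)$ in that reference cancel each other. The pseudoscalar $f_0$ vanishes, as the Adler--Bardeen theorem requires~\cite{AB}. The pole at $u=0$ cancels in Eq.~\eqref{eq:B}, and for the scalar at $\mu=\mb$ it leaves
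\begin{equation}
A_t^{(1)}=-1+\frac{38}{135}\tau+\frac{1664}{14175}\tau^2+\frac{12626}{496125}\tau^3+\dots,
\end{equation}
in agreement with Eq.~(12) of Ref.~\cite{MM}. A further check, at $u=2$, is given below.

We now turn to the renormalons. The endpoint powers in Eq.~\eqref{eq:main} show that $F$ is meromorphic in $u$, with poles only at integers. In the $\MSb$ scheme there is thus no pole at $u=1/2$ for any $\tau$. Gauge invariance removes the pole at $u=1$ (App.~\ref{app:C}). The infrared (IR) poles at $u=2,3,\dots$ come from $z\to0$ alone and are at most simple.

At a negative integer $u=-j$, the factor $K$ has a double pole and $R_n$ is regular by Eq.~\eqref{eq:E}. Moreover $(1+u)_n$ vanishes there for $n\ge j$. The ultraviolet (UV) poles are therefore at most double, and the coefficient of the double pole at $u=-j$ is a polynomial in $\tau$ of degree less than $j$. Since $F_0$ has at most a simple pole at $u=-1$, the leading UV pole is at most simple for every $\tau$.

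The two leading residues can be found in closed form. We define them by
\begin{equation}
F\simeq\frac{U(\tau)}{1+u}\quad(u\to-1),\qquad F\simeq\frac{I(\tau)}{2-u}\quad(u\to2),
\end{equation}
and introduce $\phi=\arcsin^2\!\sqrt\tau/\tau$ and $\psi=\arcsin\sqrt\tau/\sqrt{\tau(1-\tau)}$. Appendix~\ref{app:C} gives
\begin{align}
U(\tau)&=(4\tau-6)\phi+4\psi+2+\eta\Big[\frac23-6\phi-\frac4\tau(\psi-3\phi+2)\Big],\label{eq:U}\\
I(\tau)&=\sum_{n\ge0}\frac{n!\,\tau^n}{(\frac12)_n\,(2n+1)(2n+3)}\bigg[-\frac{n(n^2+n+2)}{8}+\eta\,\frac{(n+1)^2(n^2-3n-12)}{4(2n+5)}\bigg].\label{eq:I}
\end{align}
The series is elementary for both values of $\eta$. For the scalar it sums to
\begin{equation}
I(\tau)=-\frac1{64}\bigg[\frac{9(1+\tau\psi)}{1-\tau}-7\psi+\frac{33\psi-19}{\tau}-\frac{21(\psi-1)}{\tau^2}\bigg]
=-\frac15-\frac\tau3-\frac{44\tau^2}{105}-\frac{188\tau^3}{385}-\dots
\label{eq:IH}
\end{equation}
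Equation~\eqref{eq:I} is derived without using Eq.~\eqref{eq:main}. Its first four terms agree with the residues of Eqs.~\eqref{eq:fH} and~\eqref{eq:fA}, which is an independent test of the new coefficients. Up to normalization, $I$ is the gluon-condensate coefficient of the three-point function. Such coefficients were studied for charmonium sum rules~\cite{RRY}, and we claim no novelty for $I$ in that role.

The residue $U$ fixes the large-order behaviour of the series with its exact mass dependence. Wherever $U\neq0$, the coefficient of $\alpha_s^{k+1}$ in $A_t/\hat A_t$ approaches
\begin{equation}
\frac{C_F}{4\pi L(0)}\,\frac{\mb^2e^{-5/3}}{\mu^2}\,U(\tau)\,\beta_0^k\,k!\qquad(k\to\infty).
\end{equation}
For the scalar, $U$ increases monotonically from $U(0)=-4$ to $U(1)=\pi^2-16/3>0$. There is thus exactly one mass ratio below threshold at which the leading UV renormalon disappears. The IR residue instead grows like $(1-\tau)^{-3/2}$ near threshold. Neither feature is visible in the first two terms of the expansion.

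For $m_H=125.25$~GeV and $\mb=163.643$~GeV, the inputs of Ref.~\cite{BNP}, one has $\tau=0.1465$, $U=-3.59$ and $I=-0.260$. The IR residue is 30\% larger in magnitude than at $\tau=0$, and the $\mathcal O(\tau)$ truncation misses 4\% of it.

Finally, we list the $\tau^2$ and $\tau^3$ terms of the first leading-$n_f$ coefficients for the scalar at $\mu=\mb$. The dots stand for the other powers of $\tau$.
\begin{align}
\frac{A^{(2)}_{t,n_f}}{C_FT_Fn_f}&=\frac{167999}{850500}\,\tau^2+\frac{129506333}{833490000}\,\tau^3+\dots,\\
\frac{A^{(3)}_{t,n_f^2}}{C_FT_F^2n_f^2}&=\Big(\frac{366967}{2733750}-\frac{4\zeta_3}{27}\Big)\tau^2+\Big(\frac{11609279461}{131274675000}-\frac{26\zeta_3}{225}\Big)\tau^3+\dots,\\
\frac{A^{(4)}_{t,n_f^3}}{C_FT_F^3n_f^3}&=\Big(\frac{2806839347}{13778100000}+\frac{6047\zeta_3}{85050}-\frac{5\pi^4}{2268}\Big)\tau^2\nonumber\\
&\quad+\Big(\frac{44754180922063}{330812181000000}+\frac{461371\zeta_3}{5953500}-\frac{13\pi^4}{7560}\Big)\tau^3+\dots
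\end{align}
The three- and four-loop terms are part of the full results of Refs.~\cite{MM,DH}. Those papers print them with $n_f=5$ inserted, and we have not made a comparison. The five-loop terms, and all higher ones generated by Eq.~\eqref{eq:fH}, are new.

\section{Conclusions}
\label{sec:con}

Equations~\eqref{eq:B} and~\eqref{eq:main} give the non-singlet Higgs--photon amplitude in the large-$\beta_0$ limit for any quark mass and for both parities. They replace the two-term expansion of Ref.~\cite{BNP} by an exact representation. Because no expansion is involved, they also apply to heavy Higgs bosons and to bottom-quark loops.

The exact result is an integral of dimension at most five, which we have not reduced to named special functions. Its Taylor coefficients in $\tau$ are finite sums, and its two leading renormalon residues are elementary. The coefficients can serve as checks on future calculations beyond four loops, or beyond $\tau^3$ at four loops. The singlet diagrams, which are numerically important in full QCD~\cite{MM,DH}, require a separate calculation.

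\appendix

\section{Derivation of the integral representation}
\label{app:A}

We work in Euclidean space with $m_t=1$. The quark loop converges at fixed gluon momentum, and the remaining divergences are regulated by $u$. The algebra can therefore be done in four dimensions. The longitudinal part of the gluon propagator drops out by the Ward identity of the loop. With a single gluon, colour supplies only the factor $C_F$.

\paragraph{Feynman rules.}
Odd numbers of Dirac matrices have zero trace, so
\[
\mathrm{tr}\,\Gamma_H(\slashed D+1)^{-1}=\mathrm{tr}\,\Gamma_H(1-\slashed D^2)^{-1},\qquad\Gamma_H=1\ \text{or}\ \gamma_5 .
\]
Expanding the right-hand side gives the second-order rules~\cite{Morgan}. Let $\gamma(v,w)=\frac12[\slashed v,\slashed w]$, where an index in place of a vector denotes a basis vector. The propagator is $1/(p^2+1)$. The vertex for an incoming boson of momentum $q$ is $-[(p+p')_\mu+\gamma(q,\mu)]$, and the two-boson vertex is $-2\delta_{\mu\nu}$.

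The photons have $q_j^2=\epsilon_j\cdot q_j=0$ and $q_1\cdot q_2=-2\tau$. We set $s_j=\slashed q_j\slashed\epsilon_j$ and $\langle\cdots\rangle=\frac14\mathrm{tr}(\cdots)$. By gauge invariance the scalar amplitude is proportional to
\[
\T=\langle s_1s_2\rangle=(\epsilon_1\cdot q_2)(\epsilon_2\cdot q_1)-(q_1\cdot q_2)(\epsilon_1\cdot\epsilon_2).
\]
We choose equal helicities and a common reference spinor, so that $\epsilon_1\cdot\epsilon_2=0$ and $\T\ne0$.

It suffices to take one orientation of the loop: Higgs, line 1, photon 1, line 0, photon 2, line 2. The gluon divides the loop into two arcs. The arc with at most one external vertex has loop momentum $l'$, the other has $l$, and $k=l-l'$. With $p_0=0$, $p_1=q_1$ and $p_2=-q_2$, define
\begin{gather*}
D_i=(l-p_i)^2+1,\qquad E_i=(l'-p_i)^2+1,\qquad\Delta=D_0D_1D_2,\\
\lambda_j=2\epsilon_j\cdot l,\qquad\lambda_j'=2\epsilon_j\cdot l',\qquad\Gamma_j=\lambda_j+s_j .
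\end{gather*}
The one-loop integral of $(\lambda_1\lambda_2+\T)/\Delta$ with measure $\dd^4l/\pi^2$ equals $\T L$ for $\eta=1$. Accordingly, $\T F$ is the sum of the two-loop diagrams with measure $\dd^4l\,\dd^4l'/[\pi^4(k^2)^{1+u}]$.

\paragraph{Diagrams.}
Apart from an overall sign each, the gluon vertex is $r_{i\mu}-\gamma(k,\mu)$ on entering the $l'$ arc from line $i$, and $r_{j\mu}+\gamma(k,\mu)$ on leaving it to line $j$. Here $r_i=l+l'-2p_i$. With $\Sigma_{ij}=D_i+D_j+E_i+E_j$ we have
\begin{gather*}
r_i\cdot r_j=\Sigma_{ij}-4-k^2-2(p_i-p_j)^2,\\
\gamma(k,\mu)\gamma(k,\mu)=-3k^2,\qquad\gamma(k,\mu)\,s_j\,\gamma(k,\mu)=k^2s_j .
\end{gather*}
We also use $\langle s_j\gamma(v,w)\rangle=(\epsilon_j\cdot v)(q_j\cdot w)-(q_j\cdot v)(\epsilon_j\cdot w)$, and the fact that the trace of three such antisymmetric matrices is totally antisymmetric in them.

The self-energy of line $i$, the Higgs vertex correction and the vertex correction for photon 1 are
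\begin{align}
&\frac{(2D_i+2E_i-4+2k^2)(\lambda_1\lambda_2+\T)}{\Delta D_iE_i},\label{eq:d1}\\
&\frac{(\Sigma_{12}-4+8\tau+2k^2)(\lambda_1\lambda_2+\T)+2\langle\Gamma_2\Gamma_1\gamma(k,q_1+q_2)\rangle}{\Delta E_1E_2},\label{eq:d2}\\
&\frac{(\Sigma_{01}-4)(\lambda_1'\lambda_2+\T)+2k^2(\lambda_1'\lambda_2-\T)-2\lambda_1'\langle s_2\gamma(k,q_1)\rangle-2\langle s_2s_1\gamma(k,2l'-q_1)\rangle}{\Delta E_0E_1}.\label{eq:d3}
\end{align}
Three more diagrams have a vertex shared by photon 1 and the gluon, whose other end lies on line 0, 1 or 2. With $c=\langle s_2\gamma(k,\epsilon_1)\rangle=(\epsilon_2\cdot k)(\epsilon_1\cdot q_2)$ they give
\begin{equation}
-\frac{\lambda_2(\lambda_1+\lambda_1')+2c}{\Delta E_0}-\frac{\lambda_2(\lambda_1+\lambda_1')-2c}{\Delta E_1}-\frac{\lambda_2(\lambda_1+\lambda_1'+4\epsilon_1\cdot q_2)-2c}{D_0D_2E_1E_2}.
\label{eq:d4}
\end{equation}
The diagrams for photon 2 are the mirror images of Eqs.~\eqref{eq:d3} and~\eqref{eq:d4}. All other diagrams are scaleless or proportional to $\epsilon_1\cdot\epsilon_2$.

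We now cancel the $D_i$ and $E_i$ in the numerators against the denominators, drop scaleless terms and add Eq.~\eqref{eq:d4}. Using the mirror symmetry and $l\leftrightarrow l'$, the terms with four quark propagators combine into
\begin{equation}
\frac{4\T-4c}{\Delta E_0}+2\,\frac{4\T+2c+2\lambda_1\lambda_2}{\Delta E_1}+2\,\frac{2\T+2c-4\lambda_2\,\epsilon_1\cdot q_2}{D_0D_2E_1E_2}+\frac{2(\T+\lambda_1'\lambda_2)}{D_0D_2E_0E_1}.
\label{eq:d5}
\end{equation}
These four terms belong to sectors $0,1,X,Y$. What remains of Eq.~\eqref{eq:d1} belongs to sectors $0$ and $1$. What remains of Eqs.~\eqref{eq:d2} and~\eqref{eq:d3} forms sectors $H$ and $V$.

For equal helicities, $s_1$ and $s_2$ act in the same chiral block. Inserting $\gamma_5$ therefore leaves every term containing an $s_j$ unchanged, up to a common sign. The terms with no $s_j$ are those proportional to $\lambda_1\lambda_2$, $\lambda_1'\lambda_2$ and $\lambda_2\,\epsilon_1\cdot q_2$, and their trace with $\gamma_5$ vanishes. These terms thus carry the factor $\eta$.

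\paragraph{Schwinger parameters.}
Give $D_i$ the parameter $Tya_i$, give $E_i$ the parameter $T\bar yb_i$, and give the gluon the parameter $T\omega\bar z/z$. Here $\sum_ia_i=\sum_ib_i=1$, and absent propagators have zero parameter. Identify a pair $v=(v_1,v_2)$ with the vector $v_1p_1+v_2p_2$, whose square is $4\tau v_1v_2$. The exponent is $-T$ times
\[
(yl+\bar yl'-\xi)^2+\omega(k-a+b)^2+\frac{\omega\bar z}{z}k^2+1-4\tau(ya_1a_2+\bar yb_1b_2).
\]
Its stationary value is $1-4\tau W$, attained at
\begin{equation}
l=(1-\rho)a+\rho b,\qquad l'=\sigma a+(1-\sigma)b,\qquad k=z(a-b).
\label{eq:saddle}
\end{equation}
For $n_D$ denominators of type $D$ and $n_E$ of type $E$, the momentum and $T$ integrals leave
\begin{equation}
\int_0^1\dd y\,\dd z\,\Big(\frac{\omega\bar z}{z}\Big)^uy^{n_D-2}\,\bar y^{\,n_E-2}\int_S\frac{(1+u)_{n_D+n_E-4}}{(1-4\tau W)^{n_D+n_E-3+u}},
\label{eq:generic}
\end{equation}
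with an extra weight $a_i$ if $D_i$ is squared.

A factor $k^2$ in the numerator is absorbed by $u\to u-1$. For five quark propagators this replaces $(1+u)(1-4\tau W)^{-2-u}$ by $\kappa(1-4\tau W)^{-1-u}$. A factor $1/T$ replaces it by $(1-4\tau W)^{-1-u}$.

The other numerators are at most bilinear in the loop momenta. They are evaluated at the point~\eqref{eq:saddle}, and the Gaussian contractions
\[
l_\mu k_\nu\to\frac{z\,\delta_{\mu\nu}}{2yT},\qquad l'_\mu k_\nu\to-\frac{z\,\delta_{\mu\nu}}{2\bar yT}
\]
are added. Contractions between two $\lambda$'s vanish because $\epsilon_1\cdot\epsilon_2=0$. Using $\langle s_2s_1\gamma(q_1,q_2)\rangle=2\tau\T$ we obtain, in units of $\T$,
\begin{gather*}
\lambda_1\lambda_2\to-4l_1l_2,\qquad\lambda_1'\lambda_2\to-4l_1l_2',\qquad\lambda_2\,\epsilon_1\cdot q_2\to2l_1,\qquad c\to z(a_1-b_1),\\
2\langle\Gamma_2\Gamma_1\gamma(k,q_1+q_2)\rangle\to-\frac{4z}{yT}-4\tau za_0,\\
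-2\lambda_1'\langle s_2\gamma(k,q_1)\rangle\to-\frac{2z}{\bar yT},\qquad
-2\langle s_2s_1\gamma(k,2l'-q_1)\rangle\to4\tau za_2(1-2x).
\end{gather*}
In sectors $V$ and $Y$ one has $l_2'=\sigma a_2$. Inserting these rules and Eq.~\eqref{eq:generic} into Eqs.~\eqref{eq:d1}--\eqref{eq:d3} and~\eqref{eq:d5} gives Eq.~\eqref{eq:main} and Table~\ref{tab}.

\section{Coefficients of the heavy-top expansion}
\label{app:B}

All sector integrals in Eq.~\eqref{eq:Rn} follow from the binomial theorem and
\[
\int_\triangle a_0^ia_1^ja_2^r=\frac{i!\,j!\,r!}{(i+j+r+2)!}.
\]
Let $c_n=n!^2/(2n+2)!$ and $d_n=c_n/(2n+3)$. In sectors $0$, $1$ and $V$ one has $W=yw$ and $l_1l_2=(1-\rho)w$, with $w=a_2l_1$. Then
\begin{align*}
\int_{S=0}\{1,a_0,a_1\}\,w^n&=d_n\{2n+3,\,1,\,n+1\}(1-\rho)^n,\\
\int_{S=1}\{1,a_1\}\,w^n&=d_n\sum_{r=0}^n\{2n+3,\,n-r+1\}\binom{n+r+1}{r}\rho^r,\\
\int_Vw^n&=d_n\sum_{r=1}^{n+1}\bigg[\binom{n+r+1}{r}-(-1)^r\binom{n+1}{r}\bigg]\rho^{r-1},\\
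\int_Va_2(1-2x)\,w^n&=-n!\,(n+1)!\sum_{r=1}^n\frac{r\,\rho^r(1-\rho)^{n-r}}{(r+2)!\,(2n-r+3)!}.
\end{align*}
In sectors $X$ and $Y$,
\[
\int_Xx^jW^n=\bar y^nn!\,(n+j)!\sum_{r=0}^n\frac{\sigma^r(1-\sigma)^{n-r}}{(r+1)!\,(2n+j-r+1)!},\qquad
\int_Y(xx')^jW^n=\frac{(\omega\bar z)^n}{(n+j+1)^2}.
\]
In sector $H$ we set $w_a=a_1a_2$, $w_b=b_1b_2$ and $w_c=a_1b_2+a_2b_1$, so that
\[
W=y(1-\rho)w_a+\bar y(1-\sigma)w_b+\omega\bar zw_c,\qquad l_1l_2=(1-\rho)^2w_a+\rho^2w_b+\rho(1-\rho)w_c .
\]
The required moments, for $e=0,1$, are
\begin{equation}
\int_Ha_0^e\,w_a^iw_b^jw_c^r=\sum_{p=0}^r\binom rp\frac{(i+p)!\,(i+r-p)!\,(j+p)!\,(j+r-p)!}{(2i+r+e+2)!\,(2j+r+1)!}.
\label{eq:mom}
\end{equation}

To display the first cases we write
\[
R_n=\E\big[\{2\kappa-4(n+1+u)\}\mathcal M_n-8\kappa\,\mathcal V_n+\mathcal R_n\big].
\]
Here $\mathcal M_n=-\frac14\sum_S\nu_S\int_SQ_S^{(0)}W^n$ and $\mathcal V_n=y\int_VW^n$, while $\mathcal R_n$ collects the remaining terms of Eq.~\eqref{eq:Rn}. After symmetrization in $y\leftrightarrow\bar y$,
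{\small
\begin{align*}
\mathcal M_0&=\tfrac1{4\omega}-\tfrac\eta{12}\big[\tfrac1\omega-2z\big],\qquad\mathcal V_0=\tfrac14,\qquad
\mathcal R_0=\tfrac{3-2z}\omega-\tfrac\eta3\big[\tfrac1\omega+12-14z\big],\\[4pt]
\mathcal M_1&=\tfrac1{48}\big[\tfrac1\omega-z\big]-\tfrac\eta{360}\big[\tfrac4\omega-(12-\omega)z+9\omega z^2\big],\qquad
\mathcal V_1=\tfrac1{48}[1-\omega-\omega z],\\
\mathcal R_1&=\tfrac1{12}\big[\tfrac{3-2z}\omega+6-8z+3z^2\big]-\tfrac\eta{90}\big[\tfrac4\omega+75-72z-\omega(15+54z-69z^2)\big],\\[4pt]
\mathcal M_2&=\tfrac1{720}\big[\tfrac2\omega-(4+3\omega)z+6\omega z^2\big]\\
&\quad-\tfrac\eta{15120}\big[\tfrac{27}\omega-(108-8\omega+36\omega^2)z+(144\omega+184\omega^2)z^2-148\omega^2z^3\big],\\
\mathcal V_2&=\tfrac1{360}\big[(1-\omega)^2-(\omega+4\omega^2)z+3\omega^2z^2\big],\\
\mathcal R_2&=\tfrac1{360}\big[\tfrac{12-8z}\omega+30-35z+12z^2+\omega(90-180z+180z^2-48z^3)\big]\\
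&\quad-\tfrac\eta{1260}\big[\tfrac9\omega+224-204z-\omega(112+58z-216z^2)+\omega^2(336-1188z+1368z^2-516z^3)\big],\\[4pt]
\mathcal M_3&=\tfrac1{20160}\big[\tfrac9\omega-(27+26\omega+9\omega^2)z+(63\omega+70\omega^2)z^2-69\omega^2z^3\big]\\
&\quad-\tfrac\eta{50400}\big[\tfrac{16}\omega-80z+\omega(5z+150z^2)-\omega^2(55z-257z^2+240z^3)\\
&\hspace{5em}-\omega^3(25z-285z^2+495z^3-235z^4)\big],\\
\mathcal V_3&=\tfrac1{6720}\big[3-\omega(9+3z)+\omega^2(10-17z+13z^2)-\omega^3(3+17z-43z^2+23z^3)\big],\\
\mathcal R_3&=\tfrac1{5040}\big[\tfrac{27-18z}\omega+84-87z+27z^2+\omega(336-636z+623z^2-156z^3)\\
&\hspace{5em}+\omega^2(252-1170z+2117z^2-1544z^3+345z^4)\big]\\
&\quad-\tfrac\eta{12600}\big[\tfrac{16}\omega+495-440z-\omega(405-60z-510z^2)+\omega^2(1290-3820z+4130z^2-1600z^3)\\
&\hspace{5em}+\omega^3(1125-6220z+11910z^2-9660z^3+2845z^4)\big].
\end{align*}}%
Applying Eq.~\eqref{eq:E} yields Eqs.~\eqref{eq:fH} and~\eqref{eq:fA}.

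\section{Residues of the leading renormalons}
\label{app:C}

\paragraph{The pole at $u=-1$.}
Near this point $K\simeq2/(1+u)^2$. The Taylor coefficients of $U$ are therefore $U_0=-4\eta$ and
\[
U_n=\frac{2\cdot4^n}{n}\,R_n(-1),\qquad n\ge1 .
\]
At $u=-1$, Eq.~\eqref{eq:E} replaces $\kappa$ by $(2+\partial_z)/\omega$ and then sets $z=1$. For a polynomial $p(y)$ and for $i\ge1$, the $y$ integral acts as
\[
p\to\tfrac12[p(0)+p(1)],\qquad\frac p{\bar y}\to\tfrac12[p(0)+p(1)-p'(1)],\qquad\frac{y^i}{\bar y^2}\to\tfrac14(i-1)(i-2).
\]
The integrals of App.~\ref{app:B} are thus needed only to first order in $\bar z$. For $n\ge1$,
\[
\int_{S=0}a_0w^n+2\int_{S=1}a_1w^n=c_n(1+n\rho+\dots),\qquad\int_Vw^n=c_n(1+\rho+\dots).
\]
In sector $H$, Eq.~\eqref{eq:mom} gives
\[
\int_Hw_a^n\{1,a_0,w_b,w_c\}=\{c_n,\,d_n,\,\tfrac16c_n,\,(n+1)d_n\},\qquad
\int_Hw_b^n\{1,w_a,w_c\}=(n+1)c_n\{1,\tfrac1{12},\tfrac13\}.
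\]
Including multiplicities, the contributions to $R_n(-1)$ are
\begin{align*}
0\text{ and }1:&\quad n(4n-3)c_n-4\eta\,n(4n-1)c_{n+1},&
V:&\quad(2n-2)c_n-8\eta\,nc_{n+1},\\
H:&\quad(n+6+2/n)c_n+\eta\,n(20c_{n+1}-6c_n),&
X:&\quad(2n+2)c_n,
\end{align*}
and sector $Y$ gives zero. Their sum is
\begin{equation}
R_n(-1)=\Big(4n^2+2n+6+\frac2n\Big)c_n-\eta\,\big[16n(n-1)c_{n+1}+6nc_n\big].
\label{eq:Rm1}
\end{equation}
This is positive because $c_{n+1}<c_n/4$, which proves that $U$ is monotonic on $[0,1]$.

With $e_n=n!/(\frac12)_n$, the $\eta$-independent part of $U_n$ is $e_n[2/n^2+6/(n+1)-8/(2n+1)]$. Equation~\eqref{eq:U} then follows from
\[
\sum_{n\ge1}\frac{e_n\tau^n}{n^2}=2\tau\phi,\qquad\sum_{n\ge0}\frac{e_n\tau^n}{2n+1}=\psi,\qquad\sum_{n\ge0}4^nc_n\tau^n=\frac\phi2,\qquad\tau\phi'=\psi-\phi .
\]

\paragraph{The points $u=1$ and $u=2$.}
Write $F=\int\dd^4k\,\Pi(k)/[\pi^2(k^2)^{1+u}]$, where $\Pi$ is the quark loop with both ends of the gluon attached. After angular averaging, the integral converges at large $k$ for $\mathrm{Re}\,u>0$. For $|\tau|<1$ the function $\Pi$ is analytic at $k=0$. Its value there is the response to a constant potential, which is a pure gauge. Hence $\Pi(0)=0$, and there is no pole at $u=1$.

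The $k^2$ term of $\Pi$ is the response to a constant abelian field strength $G_{\mu\nu}$. Let the one-loop amplitude in this field, averaged over orientations, be $L+C(\tau)\,G_{\mu\nu}G_{\mu\nu}+\dots$. Contracting the two field strengths with the gluon propagator gives $6k^2$, so $I=6C$.

We compute $C$ from the worldline form of the heat kernel in a constant field~\cite{WL}, with the proper time $T$ scaled to one. The path $X(\theta)$ is Gaussian with covariance $-\mathcal G$, where
\[
\mathcal G=2(\partial^2-2iG\partial)^{-1}=-B_2-\tfrac{2i}3GB_3+\tfrac13G^2B_4+\dots,
\]
and the $B_n$ are Bernoulli polynomials of the time difference. The determinant is $1-\chi$, with $\chi=G_{\mu\nu}G_{\mu\nu}/12$. A photon vertex is $-(i\epsilon_j\cdot\dot X+s_j)e^{iq_j\cdot X}$. An arc of length $\theta$ carries $\exp(\theta s_G)$, with $s_G=\frac i2G_{\mu\nu}\gamma(\mu,\nu)$. The orientation average is
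\[
G_{\mu\nu}G_{\alpha\beta}\to\chi(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha}),\qquad s_G^2\to6\chi,\qquad s_Gs_js_G\to-2\chi s_j .
\]

We now take both $\epsilon_j$ transverse to $q_1$ and $q_2$. Let $a_i$ be the length of line $i$, and set $\omega_i=a_i(1-a_i)$ and $h=4\tau T$. The plane waves and the determinant give
\[
e^{hw_a}\Big\{1+2ia_0w_a\,(q_1Gq_2)+\chi\big[-1+hw_a(2a_0^2-a_0-w_a)+\tfrac12h^2a_0^2w_a^2\big]\Big\}.
\]
The mean value of $i\epsilon_1\cdot\dot X$ is $2i\epsilon_1G[(\omega_0-\omega_1)q_2-\omega_1q_1]$, and similarly for photon 2. The two velocities contract to $-\epsilon_1\ddot{\mathcal G}\epsilon_2$. In units of $\T$, the vertex factors with two, one and no spin matrices $s_j$ are
\begin{align*}
\text{two:}&\quad1+\chi\big[3-8\omega_0-ha_0(1-2a_0)w_a\big],\\
\text{one:}&\quad-2\chi(\omega_1+\omega_2),\\
\text{none:}&\quad\eta\Big\{\frac{4-2\delta(a_0)}h(1+3\chi)+\chi\Big[\frac{4-24\omega_0}h+8w_a(a_0^2+w_a)\Big]\Big\}.
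\end{align*}
The first line already includes the only interference with the term linear in $G$ above. The $\delta$ function has unit weight in $\triangle$.

Using $\omega_1+\omega_2=\omega_0+2w_a$, the coefficient of $\chi$ is
\begin{align*}
J(h)=\int_\triangle e^{hw_a}\Big\{&2-10\omega_0-4w_a-hw_a(2a_0-4a_0^2+w_a)+\tfrac12h^2a_0^2w_a^2\\
&+\eta\Big[\frac{12-24\omega_0}h+w_a(16a_0^2-4a_0+4w_a)+2ha_0^2w_a^2+\delta(a_0)\Big(2w_a^2-\frac4h\Big)\Big]\Big\}.
\end{align*}
The $1/h$ terms cancel. With $\int_\triangle a_0^jw_a^n=j!\,n!^2/(2n+j+2)!$ and $\int_\triangle\delta(a_0)w_a^n=n!^2/(2n+1)!$, the coefficient of $h^n$ is
\[
J_n=-\frac{n!\,n(n^2+n+2)}{(2n+4)!}+\eta\,\frac{4(n+1)\,(n+1)!\,(n+3)(n^2-3n-12)}{(2n+6)!}.
\]
Restoring $T$ gives
\[
I=\frac12\int_0^\infty\dd T\,T^2e^{-T}J(4\tau T)=\frac12\sum_n(n+2)!\,(4\tau)^nJ_n ,
\]
which is Eq.~\eqref{eq:I}.

For $\eta=1$, partial fractions give $I=-(72S_0+13\psi+90S_3-63S_5)/512$, where $S_0=\sum_ne_n\tau^n$ and $S_j=\sum_ne_n\tau^n/(2n+j)$ for $j=3,5$. The recurrence $(2n+1)e_{n+1}=(2n+2)e_n$ implies
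\[
S_0=\frac{1+\tau\psi}{1-\tau},\qquad S_3=\frac{2(\psi-1)}\tau-\psi,\qquad S_5=\frac4{3\tau}\Big(S_3-\frac13\Big)-\frac\psi3,
\]
and Eq.~\eqref{eq:IH} follows.

\end{document}
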